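\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\Db}{\underline{D}}
\newcommand{\tO}{\tilde O}

\begin{document}

\vglue 1cm

\begin{center}
{\bf TWO-DIMENSIONAL BLACK HOLES WITH TACHYON HAIR\\
AS FINAL STATES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vglue 0.8cm

{\rightskip=3pc\leftskip=3pc\noindent
We prove that the graviton-dilaton-tachyon equations in two dimensions
have exactly one static black hole for each entropy and tachyon charge,
and that the Hawking temperature rises strictly with the strength
of the hair.
This black hole has the least mass among all configurations,
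static or not, with the same charge and horizon entropy.
Characteristic data of any size that have an apparent horizon
and finite subtracted energy settle down to one of these black holes,
with the charge unchanged.

}

\newpage
\baselineskip=18pt

The claim that a black hole is described by a few numbers has two parts.
The equilibrium configurations should be classified by their charges,
and an arbitrary black hole should shed everything else
and approach one of them.
Black-hole thermodynamics \cite{b,h} relies on both,
but the second is much the harder to establish.
Together with the area law it predicts an inequality \cite{pen}:
no black hole is lighter than the equilibrium one
with the same entropy and charges.

For a spherically symmetric massless scalar in four dimensions
the approach to equilibrium is well understood,
and the end state is bald \cite{ch,d,dr}.
The proofs depend on the monotonicity of the Hawking mass \cite{hm}.
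This property is lost when the scalar has negative mass squared,
although small perturbations of a bald anti-de Sitter black hole
can still be controlled \cite{hs}.

String theory in two dimensions offers a setting in which
the end state need not be bald.
It has a black hole \cite{msw,w},
and its one propagating field is the tachyon $T$.
The two-derivative effective action \cite{cfmp} can be written
\beq
I=\int d^2x\sqrt{-g}\,e^\phi
\left(R+(\nabla\phi)^2-(\nabla T)^2+U(T)\right)
\quad ,
\label{act}
\eeq
where $\phi$ is the dilaton,
$U=1-2V$ contains the tachyon potential $V$,
and the unit of length is fixed by $\alpha'=16$.
The usual quadratic potential gives $U=1+T^2/4$.
We allow any even, real-analytic $U$ such that,
with $h=\frac12\,dU/dT$,
\beq
U=1+\tfrac14T^2+O(T^4)~,\qquad
h/T\ \hbox{is positive and nonincreasing for}\ T>0
\quad .
\label{class}
\eeq
Since $U-1=2\int_0^T h\,dT$, these conditions imply for $T>0$ that
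\beq
h_T\le h/T\le\tfrac14~,\qquad
1+4h^2\le1+Th\le U\le1+\tfrac14T^2
\quad .
\label{pot}
\eeq
The field equations are
\beq
R_{ij}=\nabla_i\nabla_j\phi+\nabla_iT\,\nabla_jT~,\quad
\Box e^\phi=Ue^\phi~,\quad
\Box T+\nabla\phi\cdot\nabla T+h=0
\quad .
\label{fe}
\eeq

By a static black hole we mean the exterior of a Killing horizon
across which the metric and the time-independent fields are smooth.
In ingoing coordinates, $ds^2=-n(y)dw^2+2dw\,dy$,
the dilaton equation reads $(n\,\partial_ye^\phi)_y=Ue^\phi$.
As $U>0$, the horizon is nondegenerate
and $\phi_y>0$ on and outside it.
Let $\phi_0$ and $a$ be the horizon values of $\phi$ and $T$.
We may then use $x=\phi-\phi_0$ as a coordinate,
\beq
ds^2=-F\sigma^2dw^2+2\sigma\,dw\,dx~,\qquad F(0)=0
\quad .
\label{met}
\eeq
A prime will always denote a derivative with respect to the dilaton.
With $p=T'$, Eqs.\ \rf{fe} become
\beq
F'=U-F(1+p^2)~,\qquad Fp'+Up+h=0~,\qquad\sigma'=\sigma p^2
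\quad .
\label{st}
\eeq
The last of these is the traceless part of the metric equation.
Its trace follows from the Bianchi identity because $\nabla\phi\ne0$.

For $T=0$ one has $F=1-e^{-x}$ and $\sigma=1$.
This black hole has entropy $S=4\pi e^{\phi_0}$,
mass $e^{\phi_0}$, and temperature $T_c=1/4\pi$ \cite{w,gp}.
The regular solution of the linearized tachyon equation
in this background is a multiple of \cite{dvv,mo,pst,kp}
\beq
{}_2F_1(\tfrac12,\tfrac12;1;1-e^x)
=\frac1\pi e^{-x/2}\left(x+4\ln2+o(1)\right)
\quad ,
\label{lin}
\eeq
where the right-hand side refers to $x\to\infty$.

The fate of this solution in the nonlinear theory has been debated
\cite{al,ra,cm}.
Ref.\ \cite{mo} obtains the metric to order $a^2$
and finds a regular horizon but a mass of $-\infty$.
Ref.\ \cite{pst} gives a series solution at the horizon
and also finds a divergent mass.
It argues that the hair cannot be changed dynamically,
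and suggests subtracting the infinite energy at fixed hair.
Kosteleck\'y and Perry \cite{kp} integrate the full equations numerically.
They obtain a finite mass,
show that weak hair raises the temperature,
and estimate $T_H\simeq T_c(1+a^2/10)$.
Ref.\ \cite{dgp} also finds static solutions numerically
and excludes growing tachyon modes on the fixed bald background.
Ref.\ \cite{ru} studies collapse from the linear-dilaton vacuum.
We know of no proof that the hairy black holes exist globally,
and of no result on their stability that includes back-reaction.

Here we settle these questions for the action \rf{act},
with no restriction on the size of any field.
We first classify the static solutions
and determine their thermodynamics.
We then use the whole static family to build a monotone substitute
for the Hawking mass.
This yields the sharp Penrose inequality with hair,
and finally our main result,
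that the hairy black holes are the end states of nonlinear evolution.
Below, $C$ and $c$ are positive constants that may change from line to line,
and $\tO(e^{-x})$ means $O(x^ke^{-x})$ for some fixed $k$.

The construction starts at the horizon.
The function $N=e^x\sigma F$ obeys
$N'=e^x\sigma U$ and $(Np)'=-e^x\sigma h$,
so a regular solution satisfies
\beq
p(x)=-\frac{\int_0^xe^y\sigma h\,dy}{\int_0^xe^y\sigma U\,dy}~,\qquad
T=a+\int_0^xp\,dy~,\qquad
\frac{\sigma}{\sigma(0)}=\exp\int_0^xp^2dy
\quad .
\label{fix}
\eeq
Regard this as a fixed-point problem for $p$ on $|x|\le\epsilon$,
in the unit ball of the supremum norm about $-h(a)/U(a)$.
The map has image within $O(\epsilon)$ of the center
and Lipschitz constant $O(\epsilon)$.
This is true for continuous functions
and for functions holomorphic in $(x,a)$.
Hence for each $a$ there is a unique local solution,
analytic in $x$ and $a$.
Equations \rf{st} also give $K'=-(1+p^2)K$ for $K=U-F+Fp^2$.
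Thus $K>0$, and there is a first integral
\beq
e^x\sigma K=\theta~,\qquad\theta\equiv\sigma(0)U(a)
\quad .
\label{K}
\eeq

To continue the solution, take $a>0$,
which suffices because $T\to-T$ is a symmetry.
The ratio $z=-Up/h$ starts at $z(0)=1$ and satisfies
\beq
Fz'=U(1-z)+Fz^2\,\frac{Uh_T-2h^2}{U^2}
\quad .
\label{z}
\eeq
As long as $0<z<2$, Eq.\ \rf{pot} and $K>0$ give
\beq
\begin{gathered}
0<-p<\frac{2h}U\le\min\left(\frac12,\frac T2,\frac2T\right)~,\qquad
ae^{-x/2}\le T\le a~,\\
F<\tfrac43U~,\qquad 0<K\le U
\quad .
\end{gathered}
\label{bd}
\eeq
Also $F'\ge1-\frac54F$, so $F$ cannot return to zero.
At $z=0$ we would have $Fz'=U>0$.
At $z=2$ we would have $p^2=4h^2/U^2$, and therefore
\beq
Fz'=-U+F\left(4h_T/U-2p^2\right)\le-U+F(1-p^2)=-K<0
\quad .
\eeq
Neither value can be reached.
The solution therefore exists, and obeys \rf{bd}, for all $x\ge0$.

The following estimates at large $x$ are uniform for bounded $a$.
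When $z\le1$, Eq.\ \rf{z} gives $z'\ge\frac34(1-z)-Cz^2$, so $z\ge c$.
Then $p\le-cT$, and $T$ and $p$ decay exponentially.
So does $F-1$, by the first of Eqs.\ \rf{st}.
The field $\psi=e^{\phi/2}T$ satisfies
\beq
F\psi''+(U-F)\psi'+Q\psi=0~,\qquad Q=h/T+\tfrac14F-\tfrac12U
\quad ,
\label{psi}
\eeq
so that $|\psi''|\le Ce^{-cx}(|\psi|+|\psi'|)$ for $x\ge1$.
Gronwall's inequality bounds $\psi'$.
It follows that $T$ and $p$ are $\tO(e^{-x/2})$,
and that $F-1$ and $\psi''$ are $\tO(e^{-x})$.
We normalize time by $\sigma(\infty)=1$.
For $\phi_0=0$ we then have
\beq
\psi=Ax+B+\tO(e^{-x})~,\quad
\psi'=A+\tO(e^{-x})~,\quad
F,\ \sigma=1+\tO(e^{-x})
\quad ,
\label{as}
\eeq
where $A$ and $B$ are odd functions of $a$.
Every solution thus approaches the linear-dilaton vacuum.

Next, we show that profiles with different $a$ never cross.
Let a dot denote $\partial/\partial a$ at fixed $x$, and put $J=\dot T$.
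By Eqs.\ \rf{st}, the combination $\Delta=\dot F+2FpJ$
obeys $\Delta'=-(1+p^2)\Delta$.
It vanishes at $x=0$, so
\beq
\dot F=-2FpJ
\quad .
\label{Fdot}
\eeq
The variation of the tachyon equation now closes on $J$,
\beq
FJ''+UJ'+\left(h_T+4hp+2Up^2\right)J=0~,\qquad J(0)=1
\quad .
\label{J}
\eeq
Combining it with the equation for $T$ gives
\beq
\left[NT^2(J/T)'\right]'
=e^x\sigma\left[h/T-h_T+2|p|h(2-z)\right]TJ
\quad .
\eeq
The right-hand side is positive while $J$ is.
Hence $J/T$ increases, and $J\ge T/a\ge e^{-x/2}$.
The bound $J\ge e^{-x/2}$ extends to all real $a$
by symmetry and continuity.
For each $x$, the map $a\mapsto T$ is therefore
a diffeomorphism of the real line.
Equation \rf{Fdot} shows further that $F$ increases with $|a|$,
so that $F\ge1-e^{-x}$.

The function $j=e^{x/2}J$ satisfies Eq.\ \rf{psi}
with $Q$ changed by $\tO(e^{-x})$.
It has an expansion like that of $\psi$, uniformly for bounded $a$.
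Thus $A$ and $B$ are continuously differentiable,
and the coefficients for $j$ are $\dot A$ and $\dot B$.
Equation \rf{lin} gives $\dot A(0)=1/\pi$,
and $J\ge T/a$ gives $\dot A\ge A/a$.
Consequently $A/a$ is nondecreasing in $|a|$, and
\beq
\dot A\ge A/a\ge1/\pi
\quad .
\label{A}
\eeq
For general $\phi_0$ we have $\psi=\mu\phi+\nu+\tO(e^{-\phi})$, with
\beq
\mu=e^{\phi_0/2}A~,\qquad\nu=e^{\phi_0/2}(B-\phi_0A)
\quad .
\label{mu}
\eeq
We call $\mu$ the tachyon charge.
Ref.\ \cite{kp} gives this name to $a$,
but it is $\mu$ that turns out to be conserved.
By Eq.\ \rf{A},
{\it there is exactly one static black hole for each
entropy $S=4\pi e^{\phi_0}>0$ and each real charge $\mu$,
and it is bald only if $\mu=0$.}

Consider now the Hawking temperature.
The surface gravity is $\frac12\sigma(0)F'(0)=\frac12\theta$,
so $T_H=\theta\,T_c$.
Equations \rf{st} and \rf{K} give
$(F\sigma^2)'=\sigma^2K=\theta e^{-x}\sigma$.
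Integrating this as it stands,
and again after dividing by $2\sigma\sqrt F$,
we find two sum rules,
\beq
\frac1\theta=\int_0^\infty e^{-x}\sigma\,dx
=\frac12\int_0^\infty\frac{e^{-x}}{\sqrt F}\,dx
\quad .
\label{sum}
\eeq
For $a\ne0$, $\sigma$ increases strictly from $\theta/U(a)$ to $1$.
The first sum rule then implies
\beq
T_c<T_H<T_c\sqrt{U(a)}
\quad .
\label{TH}
\eeq
It can also be written
$U(a)/\theta^2=\int_0^\infty\exp(-x+\int_0^xp^2dy)\,dx$.
Since $p^2\le\min(\frac14,4e^x/a^2)$ by Eq.\ \rf{bd},
dominated convergence gives $U(a)/\theta^2\to1$ as $|a|\to\infty$.
The second sum rule may be differentiated under the integral,
because $F\ge1-e^{-x}$ and $pJ$ is bounded.
With Eq.\ \rf{Fdot}, this gives
\beq
\dot\theta=\frac{\theta^2}2\int_0^\infty
\frac{e^{-x}}{\sqrt F}\,|p|J\,dx>0\qquad(a>0)
\quad .
\label{mono}
\eeq
Thus {\it the temperature increases strictly with $|a|$ at every amplitude,
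and the two bounds \rf{TH} are asymptotically saturated
for weak and strong hair, respectively.}
For the quadratic potential, $T_H\sim\frac12|a|T_c$ at large $|a|$.

Another expression for $\dot\theta$ follows from $\theta=\lim e^xK$.
We have $\dot K=2hJ+2FpJ(1-p^2)+2FpJ'$.
For $\phi_0=0$ this means
$e^x\dot K=2\psi'j'+\psi'j-\psi j'+\tO(e^{-x})$, and so
\beq
\dot\theta=2A\dot A+A\dot B-B\dot A
\quad .
\label{id}
\eeq
In particular, $T_H=T_c\,(1+a^2/\pi^2+o(a^2))$.
The coefficient estimated as $1/10$ in Ref.\ \cite{kp} is therefore $1/\pi^2$.
The same value can be extracted from the second-order metric
of Ref.\ \cite{mo}, which provides a check.

We turn to the mass, which is best defined without assuming
that the fields are static.
Write $ds^2=-2\Omega\,du\,dv$ and
$f=(\nabla\phi)^2=-2\phi_u\phi_v/\Omega$.
The field equations consist of the wave equations
\beq
\begin{gathered}
(e^\phi)_{uv}=-\tfrac12\Omega Ue^\phi~,\qquad
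2T_{uv}+\phi_uT_v+\phi_vT_u=\Omega h~,\\
(\ln\Omega+\phi)_{uv}=-T_uT_v
\end{gathered}
\label{wave}
\eeq
and the constraints, which they preserve,
\beq
(\phi_u/\Omega)_u=-T_u^2/\Omega~,\qquad
(\phi_v/\Omega)_v=-T_v^2/\Omega
\quad .
\label{con}
\eeq
Where $\phi_u<0$, define
\beq
\kappa=-\frac\Omega{2\phi_u}~,\qquad
D=\frac1\kappa\,\partial_v~,\qquad
\Db=\frac1{\phi_u}\,\partial_u~,\qquad Y=\Db T
\quad .
\eeq
Then $D\phi=f$ and $\Db\phi=1$,
and Eqs.\ \rf{wave} and \rf{con} give
\beq
\begin{gathered}
Df=(U-f)f-(DT)^2~,\qquad\Db f=U-f-fY^2~,\\
D\ln|\phi_u|=U-f~,\qquad\Db\ln\kappa=Y^2~,\\
DY=-(U-\tfrac12f)Y-\tfrac12DT-h
\quad .
\end{gathered}
\label{tr}
\eeq

Call a piecewise smooth curve with $du\le0\le dv$ an {\it exterior slice}
if it starts at an apparent horizon, where $\phi_u<0=\phi_v$,
has $\phi_u<0<\phi_v$ thereafter,
and reaches $\phi=\infty$.
It may be spacelike or null.
Let $\phi_*$ be the dilaton at its starting point.
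Along the slice the weights $w_1=\phi_uu'$ and $w_2=\phi_vv'$
are nonnegative and sum to one, and
\beq
f'=U-f-f\left(T'^2+\Pi^2\right)~,\qquad
\Pi^2=w_1w_2\left(\frac{T_u}{\phi_u}-\frac{T_v}{\phi_v}\right)^2
\quad .
\label{sl}
\eeq
Here $\Pi$ measures the tachyon momentum.
It vanishes on null segments and for static fields.
We say that the slice has charge $\mu$ and finite energy if
\beq
\int^\infty\left[(\psi'-\mu)^2+e^\phi\Pi^2\right]d\phi<\infty
\quad .
\label{fin}
\eeq
This implies $\psi=\mu\phi+o(\phi^{1/2})$.

Without a tachyon the mass is $m=e^\phi(1-f)$.
We carry out the subtraction suggested in Ref.\ \cite{pst} by setting
\beq
M=\lim_{\phi\to\infty}\cM~,\qquad
\cM=m+\tfrac12\psi^2-2\mu\psi+\mu^2\phi
\quad .
\label{M}
\eeq
To see that the limit exists,
note that $f$ is bounded because $f'\le U-f$.
Then $m'=e^\phi[1-U+f(T'^2+\Pi^2)]$ gives $m=O(\phi^3)$, and every term in
\beq
\cM'=(\psi'-\mu)^2+fe^\phi\Pi^2-mT'^2+O(e^\phi T^4)
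\eeq
is integrable.
We refer to $M$ on an outgoing null ray as the Bondi mass.

For a static black hole $f=F$, and Eq.\ \rf{as} gives
$e^\phi K=m+\frac12\psi^2-\mu\psi+\mu^2+o(1)$.
By Eq.\ \rf{K}, its mass is therefore
\beq
M_s(\mu,\phi_0)=\theta e^{\phi_0}-\mu^2-\mu\nu=T_HS-\mu^2-\mu\nu
\quad .
\label{Ms}
\eeq
Equations \rf{mu} and \rf{id} give
$e^{\phi_0}d\theta=2\mu\,d\mu+\mu\,d\nu-\nu\,d\mu$.
This yields the exact first law
\beq
dM_s=T_H\,dS-2\nu\,d\mu
\quad .
\label{first}
\eeq
The earlier statements about the mass can now be reconciled.
The quantity $m$ diverges like $-\frac12\mu^2\phi^2$,
as in Ref.\ \cite{mo}.
The quantity $m+\frac12\psi^2$ diverges like $\mu^2\phi$,
reflecting the constant energy density found in Ref.\ \cite{pst}.
The finite expression of Ref.\ \cite{kp} is, in our variables,
$2e^\phi\sqrt F(\sigma\sqrt F)'=\theta e^{\phi_0}$.
It is the term $T_HS$ in Eq.\ \rf{Ms}.

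At fixed $\mu$ we have $dM_s=\theta\,de^{\phi_0}$, and
$1\le\theta^2\le1+\frac14\pi^2\mu^2e^{-\phi_0}$
by Eqs.\ \rf{pot}, \rf{A} and \rf{TH}.
Thus $M_s$ increases strictly with $S$,
from a finite limit at $S=0$ to infinity.
For $\mu\ne0$, Eq.\ \rf{Ms} takes the form
\beq
M_s=\mu^2\left(\ln\mu^2+\gamma(a)\right)~,\qquad
\gamma=\theta/A^2-1-B/A-\ln A^2
\quad ,
\eeq
and $|a|$ decreases from infinity to zero as $S$ grows.
Hence $\gamma$ has a finite limit $\gamma_\infty$ at large $|a|$,
depending only on the potential.
{\it A static black hole of charge $\mu\ne0$ and mass $M$
exists if and only if $M>\mu^2(\ln\mu^2+\gamma_\infty)$.
It is unique, and its specific heat at fixed charge is negative.}

The function $\cM$ is not monotone in general,
so we need a different tool for strong time-dependent fields.
Since the static profiles cover the half-plane $x\ge0$
of the variables $(x,T)$ exactly once,
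we can regard $F$, $p$ and $K$ as smooth functions
$\cF$, $\cP$ and $\cK$ of $(x,T)$.
Equations \rf{st} and \rf{Fdot} become
\beq
\begin{gathered}
\cF_T=-2\cF\cP~,\qquad\cF_x=U-\cF+\cF\cP^2=\cK>0~,\\
\cF(\cP_x+\cP\cP_T)=-U\cP-h
\quad .
\end{gathered}
\label{HJ}
\eeq
At a point of an arbitrary solution where $0\le f<\cF(\infty,T)$,
define $\Sigma\le\phi$ by
\beq
f=\cF(\phi-\Sigma,T)
\quad .
\label{Sig}
\eeq
Thus $4\pi e^\Sigma$ is the entropy of the one static black hole
that reproduces the local values of $\phi$, $T$ and $(\nabla\phi)^2$.
Evaluate $\cP$ and $\cK$ at $(\phi-\Sigma,T)$, and put
\beq
\alpha=DT-f\cP~,\qquad\beta=Y-\cP
\quad .
\eeq
Differentiating Eq.\ \rf{Sig} gives
$Df=\cK(f-D\Sigma)-2f\cP\,DT$ and
$\Db f=\cK(1-\Db\Sigma)-2f\cP Y$.
On comparison with Eqs.\ \rf{tr}, the potential cancels and we obtain
\beq
\cK\,D\Sigma=\alpha^2~,\qquad\cK\,\Db\Sigma=f\beta^2
\quad .
\label{key}
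\eeq
Along an exterior slice these combine into
\beq
\cK\,\Sigma'=f\left[(T'-\cP)^2+\Pi^2\right]
\quad .
\label{keys}
\eeq

This construction is an instance of Weierstrass's field of extremals.
Completing a square with a superpotential depending on the scalar alone
is familiar from positive-energy theorems \cite{bt},
and gives the spherical anti-de Sitter Penrose inequality
for standard boundary conditions \cite{en}.
The additional dependence of $\cF$ on $x$
is what makes $\Sigma$ constant on every hairy black hole.

On an exterior slice $\Sigma$ starts at $\phi_*$ and cannot decrease.
It remains defined, because $f\le\cF(\phi-\phi_*,T)<\cF(\infty,T)$.
To identify its limit $\Sigma_\infty$ we need the static functions
in the asymptotic region.
Fix $L>0$.
For $|b|\le L$, $|\psi|\le L\phi$, and $\phi$ sufficiently large,
their values at $(\phi-b,e^{-\phi/2}\psi)$ satisfy
\beq
\cF=1+\tO(e^{-\phi})~,\quad
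c\le e^\phi\cK\le C~,\quad
e^{\phi/2}\cP=-\frac\psi2+\frac\psi\phi+O(\phi^{-1})
\quad ,
\label{far}
\eeq
with constants depending only on $L$ and the potential.
Indeed, choose $a_L$ with $e^{-L/2}A(a_L)=2L$.
The static solutions with $\phi_0=b$ and $a=\pm a_L$
have $|\psi|>L\phi$ at large $\phi$.
Since profiles do not cross,
the one through the given point has $|a|<a_L$,
and Eqs.\ \rf{K} and \rf{as} apply uniformly.

Now take a slice obeying \rf{fin}, and fix $b$.
Let $G(\phi,\psi)$ be the expression $\cM$
with $f$ replaced by $\cF(\phi-b,e^{-\phi/2}\psi)$.
Equations \rf{HJ} and \rf{far} give
$G_\psi=2(\psi/\phi-\mu)+O(\phi^{-1})$.
Both the field $\psi$ on the slice
and the static field $\bar\psi$ with parameters $(\mu,b)$
are $\mu\phi+o(\phi^{1/2})$.
Therefore $G(\phi,\psi)-G(\phi,\bar\psi)\to0$,
while $G(\phi,\bar\psi)\to M_s(\mu,b)$.
It follows that
\beq
e^\phi\left[\cF(\phi-b,T)-f\right]=\cM-G(\phi,\psi)
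\longrightarrow M-M_s(\mu,b)
\quad .
\eeq
The left-hand side has the sign of $\Sigma-b$.
So $M\ge M_s(\mu,b)$ for $b<\Sigma_\infty$,
which shows that $\Sigma_\infty$ is finite,
and $M\le M_s(\mu,b)$ for $b>\Sigma_\infty$.
We conclude that
\beq
M=M_s(\mu,\Sigma_\infty)\ge M_s(\mu,\phi_*)
\quad .
\label{PI}
\eeq
{\it Every exterior slice of finite energy is at least as massive as
the static black hole with the same charge and horizon entropy.}
By Eq.\ \rf{keys}, equality holds exactly when $\Pi=0$
and $T$ and $f$ are the same functions of $\phi$ as in that black hole.

It remains to study the evolution.
Take smooth data satisfying the constraints
on the rays $\{v=0,\ 0\le u\le u_*\}$ and $\{u=0,\ v\ge0\}$.
We assume only that the two rays form an exterior slice
of finite energy and charge $\mu$, starting at $(u_*,0)$.
The tachyon can be prescribed freely on them as a function of $\phi$,
subject to \rf{fin},
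since Eq.\ \rf{sl} with $f(\phi_*)=0$ then gives a positive $f$.
We normalize $v$ by $\kappa=1$ on $u=0$.
Then $\phi_v=f\to1$ on that ray, so $v$ has infinite range.
Denote the value of $\Sigma_\infty$ for these data by $\Sigma_0$.
Constants may now depend on the data.

The wave equations \rf{wave} are semilinear,
and their derivative terms are products of one $u$ derivative
and one $v$ derivative.
We use the standard local theory of such systems,
obtained by Picard iteration (compare Ref.\ \cite{luk}).
There is a unique maximal smooth solution on a relatively open past subset
of $[0,u_*]\times[0,\infty)$.
If $\phi$, $T$, $\ln\Omega$ and their first derivatives are bounded
on $[0,u)\times[0,v)$,
this subset contains a neighborhood of the closed rectangle.
Our treatment of the causal structure follows Ref.\ \cite{d},
and the use of the redshift follows Ref.\ \cite{dr}.

The first of Eqs.\ \rf{wave} shows that $\phi_u<0$ everywhere
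and that $e^\phi\phi_v$ decreases strictly with $u$.
By Eq.\ \rf{con}, $\phi_v/\Omega$ is nonincreasing in $v$.
The region $\cR$ where $\phi_v\ge0$ therefore contains
the past of each of its points.
Following outgoing rays from $v=0$,
we see as before that $\Sigma$ is defined throughout $\cR$
and is at least $\phi_*$.
Following ingoing rays from $u=0$ gives an upper bound, so that in $\cR$
\beq
\phi_*\le\Sigma\le\Sigma_0~,\qquad f\ge1-e^{\Sigma-\phi}
\quad .
\label{trap}
\eeq

The first step is to bound $Y$ with no prior knowledge of $T$.
From Eqs.\ \rf{tr},
\beq
D(Y^2)=-(2U-f)Y^2-Y(\alpha+f\cP+2h)
\quad .
\eeq
Equation \rf{bd} gives $2U-f\ge\frac23U$.
It also shows that $-f\cP$ lies between $0$ and $\frac83h$,
so that $|f\cP+2h|\le2|h|\le\sqrt U$.
Furthermore,
$|Y|(|\alpha|+\sqrt U)\le\frac13UY^2+\frac32(1+\alpha^2/U)$,
and $\alpha^2/U\le D\Sigma$ because $\cK\le U$.
Hence
\beq
D(Y^2)\le-\tfrac13Y^2+\tfrac32(1+D\Sigma)
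\quad .
\eeq
Integration along outgoing rays yields, throughout $\cR$,
\beq
Y^2\le\max_{v=0}Y^2+\tfrac92+\tfrac32(\Sigma_0-\phi_*)
\quad .
\label{Y}
\eeq

The second step is to control the asymptotic region.
Choose $L$ larger than $|\mu|+1$, $|\phi_*|$ and $|\Sigma_0|$,
and follow an ingoing ray in $\cR$ inward from $u=0$.
As long as $\phi$ is large and $|\psi|\le L\phi$,
Eqs.\ \rf{key}, \rf{far} and \rf{trap} give
\beq
\int e^\phi\beta^2d\phi\le C~,\qquad
\Db\left(\frac\psi\phi\right)=\frac{e^{\phi/2}\beta}\phi+O(\phi^{-2})
\quad .
\label{flux}
\eeq
The Cauchy-Schwarz inequality, with \rf{fin} on $u=0$, then implies
\beq
|\psi/\phi-\mu|\le C\phi^{-1/2}
\quad .
\label{ch}
\eeq
For $\phi$ above a fixed value $\phi_1$ the right-hand side is less than one.
By continuity, the condition $|\psi|\le L\phi$ can never fail there,
so these estimates hold wherever $\phi\ge\phi_1$.
Since $\Db\ln\kappa\le2\beta^2+2\cP^2$, they also give
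\beq
f,\ \kappa=1+\tO(e^{-\phi})
\quad .
\label{flat}
\eeq
The remaining range $\phi_*\le\phi\le\phi_1$ is finite,
and can be crossed along ingoing rays using Eq.\ \rf{Y}.
Thus $T$, $f$ and $\ln\kappa$ are bounded throughout $\cR$.

These bounds exclude singularities in $\cR$.
For bounded $v$ the dilaton lies between $\phi_*$ and $\phi(0,v)$,
and Eqs.\ \rf{tr} bound $\ln|\phi_u|$.
This bounds $\ln\Omega$, $\phi_v=\kappa f$ and $T_u=Y\phi_u$.
The tachyon equation is then a linear equation for $T_v$
along ingoing rays, with bounded coefficients.
Finally, integrating the last of Eqs.\ \rf{wave}
bounds the derivatives of $\ln\Omega$.
The continuation criterion therefore applies
to every rectangle $[0,u)\times[0,v)$ contained in $\cR$.

Suppose an outgoing ray contains a point of $\cR$ with $\phi>\Sigma_0$.
By Eq.\ \rf{trap}, $\phi_v=\kappa f$ has a positive lower bound
from there on, as long as the ray is in $\cR$.
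The ray therefore remains in $\cR$ for all $v$ and reaches $\phi=\infty$.
The values of $u$ with this property form a relatively open interval
containing $0$.
It excludes $u_*$, since $\phi\le\phi_*$ on that ray,
and so has the form $[0,u_H)$.
The limiting ray $\cH$ at $u=u_H$ is the event horizon.
By continuation it lies in $\cR$ for all $v$,
and along it $\phi$ is nondecreasing with a limit $\phi_+\le\Sigma_0$.
The nondecreasing function $\Sigma\le\phi$ has the same limit on $\cH$.
Otherwise Eq.\ \rf{trap} would keep $\phi_v$ away from zero.

The ingoing rays from $u=0$ to $\cH$,
with tangents parallel transported along $u=0$,
have affine length $|\phi_u(0,v)|^{-1}\int\kappa\,d\phi$.
The prefactor has a finite nonzero limit,
because $U-f$ is integrable along $u=0$.
The length thus diverges as $v\to\infty$,
and future null infinity is complete in the sense of Ref.\ \cite{d}.

We can now determine the late-time behavior.
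Equations \rf{tr} and \rf{HJ} give the exact relation
\beq
D\beta=-(U-\tfrac12f)\beta-(\tfrac12+\cP_T)\,\alpha+\cP_x\,D\Sigma
\quad ,
\label{beta}
\eeq
in which the redshift coefficient $U-\frac12f$ is at least $\frac13$.
Fix $X$ and consider the region $u\le u_H$, $\phi\le X$.
There $(\phi-\Sigma,T)$ ranges over a compact set,
so $\cP_T$, $\cP_x$, $\cK^{\pm1}$ and $\beta$ are bounded.
Define
\beq
\delta(u,v)=\Sigma(u,v)-\Sigma(u_H,v/2)
\quad .
\eeq
This is bounded,
and is at least the increase of $\Sigma$ along the outgoing ray
from $(u,v/2)$ to $(u,v)$.
On that segment, with $d\tau=\kappa\,dv$, we therefore have
$\int D\Sigma\,d\tau\le\delta$,
$\int\alpha^2d\tau\le C\delta$,
and $\int d\tau\ge cv$.
Integrating Eq.\ \rf{beta} and applying the Cauchy-Schwarz inequality gives
\beq
\beta^2\le C\left(\delta+e^{-cv}\right)
\quad .
\eeq
On the other hand, $\Db\delta\le C\beta^2$ by Eq.\ \rf{key}.
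Gronwall's inequality at fixed $v$, starting from $\cH$, yields
\beq
\delta+\beta^2\le C\left(\Sigma(u_H,v)-\Sigma(u_H,v/2)+e^{-cv}\right)
\quad ,
\label{dec}
\eeq
where $C$ depends on $X$.
The right-hand side tends to zero.
Hence $\Sigma\to\phi_+$ and $\beta\to0$ as $v\to\infty$,
uniformly for $\phi\le X$.

In the coordinates $(v,\phi)$ the metric is
$ds^2=-f\kappa^2dw^2+2\kappa\,dw\,d\phi$ with $w=2v$,
which has the form \rf{met}.
The profiles $T(v,\cdot)$ are bounded and uniformly Lipschitz,
so every sequence of times tending to infinity has a subsequence
along which they converge locally uniformly on $\phi\ge\phi_+$.
By Eq.\ \rf{dec}, the limit solves $T'=\cP(\phi-\phi_+,T)$
and so is a static profile with horizon dilaton $\phi_+$.
By Eq.\ \rf{ch}, its charge is $\mu$.
There is only one such profile, so $T$ converges to it as $v\to\infty$.
Then $Y=\cP+\beta$ tends to $p$ and $f$ tends to $F$, locally uniformly,
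while $\Db\ln\kappa=Y^2$ and Eq.\ \rf{flat} show that $\kappa\to\sigma$.
Equations \rf{ch} and \rf{flat} make the convergence of $T$, $f$ and $\kappa$
uniform on $\phi_+\le\phi\le\phi(0,v)$.
Their values on $\cH$ converge as well,
since their $\phi$ derivatives are bounded.

The last point is that no charge is radiated
and no energy lingers at large distances.
The tachyon equation can be written $\Db\psi_v=-\kappa Q\psi$,
where $Q$ is given by Eq.\ \rf{psi} with $f$ in place of $F$.
The right-hand side is $\tO(e^{-\phi})$, and so is $\phi_v-1$.
Thus $\chi=\psi-\mu\phi$ satisfies
$\chi_v(u,v)=\chi_v(0,v)+\tO(e^{-\phi})$.
Let an outgoing ray $u<u_H$ cross a large value $\phi=X$ at $v=v_X$.
Along it,
\beq
\int_X^\infty\chi'^2d\phi
\le C\int_{v_X}^\infty\chi_v(0,v)^2dv+Ce^{-X}
\quad ,
\label{tail}
\eeq
with constants that are now independent of $u$ and $X$.
Each such ray therefore has finite energy and the same charge $\mu$,
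as anticipated in Ref.\ \cite{pst}.
Joined to a segment of $v=0$ it forms an exterior slice,
so its Bondi mass is $M_s(\mu,\Sigma(u,\infty))$.
This is nonincreasing in $u$ by Eq.\ \rf{key}.

Equation \rf{far} gives
$e^{\phi/2}(T'-\cP)=\chi'-\chi/\phi+O(\phi^{-1})$,
and we have the identity $(\chi'-\chi/\phi)^2=\chi'^2-(\chi^2/\phi)'$.
Integrating Eq.\ \rf{keys} along the ray therefore gives
\beq
0\le\Sigma(u,\infty)-\Sigma(u,v_X)
\le C\int_X^\infty\chi'^2d\phi+C\,\frac{1+\chi(u,v_X)^2}X
\quad .
\eeq
As $u\to u_H$ we have $v_X\to\infty$.
Then $\Sigma(u,v_X)\to\phi_+$,
the first term on the right of Eq.\ \rf{tail} vanishes,
and $\chi(u,v_X)$ tends to its static value $\nu+\tO(e^{-X})$.
Letting $X\to\infty$ afterwards shows that $\Sigma(u,\infty)\to\phi_+$.
The final Bondi mass $M_f$ thus satisfies
\beq
M_s(\mu,\phi_*)\le M_f=M_s(\mu,\phi_+)\le M
\quad ,
\label{final}
\eeq
where $M$ is the mass of the data.

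This completes the proof of the main result.
{\it For every potential in the class \rf{class},
all smooth characteristic data forming an exterior slice
of finite energy and charge $\mu$
develop a regular event horizon and a complete future null infinity.
The exterior converges to the unique static black hole
whose charge is $\mu$ and whose mass is the final Bondi mass.}

The argument concerns the classical two-derivative action.
It does not cover a cubic term in the potential
or higher orders in $\alpha'$,
and it gives no rate of convergence.
Within this model, which includes that of Ref.\ \cite{kp},
a black hole of nonzero tachyon charge keeps its hair
under finite-energy disturbances of any size.

\end{document}
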